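# Breathing bound states and the disappearance of bounce windows in a parametrized φ⁴ model with a flat barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a Dikandé–Kofané double-well model indicate that flattening the barrier removes the two-bounce windows from kink-antikink scattering and favours breathing bound states. We prove results of this kind for the full field equation and for any number of bounces. For every $N$ there is a speed $v_N>0$, independent of the deformation parameter $\mu$, such that a pair launched at $v\le v_N$ follows an explicit piecewise linear breather for $N$ periods once $\mu$ is large enough. The error is $O((\log\mu)^{-1/2})$, the period tends to $16/\sqrt{1-v^2}$, and the fraction of the energy that escapes is $O(1/\log\mu)$. All windows with fewer than $2N$ bounces therefore leave every compact subinterval of $(0,v_N]$. The critical velocity stays away from zero, although the relative energy loss vanishes.

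*Keywords:* scalar field; parametrized φ⁴ model; kink-antikink collision; bion; bounce windows.

## 1. Introduction

Kinks are the simplest topological solitons, and their collisions are a standard testing ground for non-integrable field dynamics. In the φ⁴ model a fast kink-antikink pair bounces once and separates. A slow pair usually forms a breathing bound state, or bion, except in windows of velocity where it escapes after $n$ bounces [1,2]. These windows are attributed to a resonant exchange of energy with the vibrational mode of the kink, a picture supported by collective-coordinate models [3,4].

Deforming the potential changes this pattern. Simas *et al.* [5] found numerically that additional vibrational modes can suppress the two-bounce windows, and Bazeia *et al.* [6] observed oscillons in hyperbolic double wells. Naha Nzoupe, Dikandé and Tchawoua [7] then studied a Dikandé–Kofané potential in which a parameter $\mu$ flattens the barrier while the vacua and the barrier height stay fixed. Their simulations at $\mu=5$ show bions, oscillons and suppressed two-bounce windows. They proposed that flatness is the decisive feature for oscillon production.

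Later studies of the role of the barrier also rest on simulations [8,9]. Rigorous work has described widely separated kinks [10–12] and the slow repulsive collision of two φ⁶ kinks [13]. We know of no published proof of window suppression. Such a proof has to follow the field through several collisions in which the kinks lose their identity.

In the present work we do this for the model of [7], at large $\mu$ and small fixed speed. We find the bound state explicitly and exclude the windows of every fixed order. The limiting field obeys the boundary condition of the bag model [14], which has also been used to approximate oscillons in plateau potentials [15]. The bag equations do not decide whether the pair escapes after a bounce, and most of our work goes into that question. We use Bogomol'nyi's completion of squares [16], the idea of treating outgoing radiation as dissipation [17], and a localized energy estimate of the kind familiar from multi-soliton constructions [12].

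Section 2 presents the model and counts its vibrational modes. Section 3 states and proves the collision theorem. Section 4 summarizes the results and their limits.

## 2. The model, its kink and the vibrational spectrum

The field satisfies $\varphi_{tt}-\varphi_{xx}+\partial_\varphi V=0$ with
$$V(\varphi,\mu)=\frac18\left(\frac{\sinh^2\alpha\varphi}{\mu^2}-1\right)^2,\qquad \alpha=\operatorname{asinh}\mu .$$
Put $D=4\alpha$ and $u=2\alpha(1+\varphi)$, and multiply $t$ and $x$ by $\alpha(1-e^{-2\alpha})^{-2}$. Since $\mu^2-\sinh^2\alpha\varphi=\sinh\alpha(1+\varphi)\,\sinh\alpha(1-\varphi)$, the equation becomes
$$u_{tt}-u_{xx}=F(u):=-S(u)S'(u),\qquad S(u)=(1-e^{-u})(1-e^{u-D}).\tag{1}$$
The vacua are $0$ and $D$, and the energy density is $\mathcal E=\frac12(u_t^2+u_x^2+S^2)$. We have
$$F(u)=-G(u)+G(D-u)-e^{-D}(e^{-u}-e^{u-D}),\qquad G(w)=e^{-w}-e^{-2w}\le\tfrac14 .$$
The potential thus consists of two Morse wells joined by a plateau. With $\nu=1-e^{-D}$, the kink is
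$$K_D(x)=\log\frac{1+e^{\nu x}}{1+e^{\nu x-D}},\qquad K_D'=S(K_D).$$
Its mass is $D+O(1)$, and it tends locally to $K(x)=\log(1+e^x)$ as $D\to\infty$.

**Proposition.** *The number of vibrational modes is nondecreasing in $\mu$, is at least two for every $\mu>0$, and equals $4\alpha/\pi+O(1)$.*

*Proof.* The stability operator is $T^*T$ with $T=\partial_x-S'(K_D)$, and its nonzero eigenvalues are those of $TT^*$. Using $S'^2-SS''=\nu^2-(1+e^{-D})S$ and $y=\nu x-D/2$, we find
$$TT^*=\nu^2(1-\partial_y^2-W),\qquad W=\frac{\cosh2\alpha}{\cosh y+\cosh2\alpha}.$$
We must count the negative eigenvalues of $-\partial_y^2-W$. The function $W$ increases strictly with $\alpha$, which gives monotonicity.

At $\alpha=0$, $\tanh(y/2)$ is a bounded zero-energy solution. Cutting it off far away gives an odd trial function of negative energy for any $\alpha>0$. The ground state is even, so there are at least two modes.

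On $|y|\le2\alpha$ the integral of $1-W$ is bounded, so the Prüfer angle of a zero-energy solution advances there by $4\alpha+O(1)$. Outside this interval $W\le2e^{2\alpha-|y|}$, which allows only boundedly many zeros. Sturm's theorem gives the count. ∎

The second mode therefore exists below the value $\mu\approx0.55$ at which it was detected in [7].

## 3. Kink-antikink collisions at large deformation

Let $\gamma=(1-v^2)^{-1/2}$ and $k=\gamma(1+v)$. At time $t=-\ell/v$ we give $u$ and $u_t$ the values of the usual superposition
$$D-K_D(\gamma(x+vt))-K_D(\gamma(-x+vt)).$$
The kinks start a gap $2\ell$ apart. The solution is global and even in $x$.

For $\lambda\in\{k,1/k\}$, $0\le t\le2D/\lambda$ and $s=t-D/\lambda$, define
$$Y_\lambda(t,x)=\min\Big\{\lambda|s|,\ \big[\gamma(D/\lambda-|x|)+\tfrac12(\lambda-\lambda^{-1})|s|\big]_+\Big\}.\tag{2}$$
This function starts as the tent $[D-\gamma|x|]_+$, flattens to zero, and returns to the tent. Let $Y$ consist of $Y_k$ followed by $Y_{1/k}$, repeated with period $4\gamma D$.

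**Theorem.** *For every $N\ge1$ there are $v_N>0$ and $C_N$ with the following property. Let $I\subset(0,v_N]$ be compact, let $v\in I$, and let $D$ and $\ell$ exceed a threshold depending only on $N$ and $I$. Then $u(t,0)$ reaches $D-1$ at a first time $t_0$, and for $0\le t\le4N\gamma D$,*
$$\sup_x|u(t_0+t,x)-Y(t,x)|\le C_N\sqrt D,\qquad \int_{|x|>kD+C_N\sqrt D}\mathcal E(t_0+t,x)\,dx\le C_N .$$

A *bounce* is a passage of the central value of $\varphi$ from above $1/2$ to below $-1/2$. The theorem gives at least $2N$ bounces, whose spacing tends to $8\gamma$ in the original units. Hence **$I$ contains no $n$-bounce window with $n<2N$.** Taking $N=1$ shows that the critical velocity, above which there is only one bounce, is at least $v_1$ for all large $\mu$ and $\ell$.

The proof treats in turn a single well, one half-period, and the initial approach. The constants $C,c>0$ may change from line to line.

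### Conserved fluxes

Put $p=(t-x)/2$ and $q=(t+x)/2$, and write $u[p,q]$ for the field in these coordinates. We call the lines $p=$ const outgoing and the lines $q=$ const incoming. Since $u_{pq}=F(u)$, the forms
$$\omega_+=u_q^2\,dq-S^2dp,\qquad \omega_-=u_p^2\,dp-S^2dq$$
are closed. With $\Phi(u)=\int_0^u|S|$, so is
$$\Omega_\lambda=\omega_+-\lambda^2\omega_-+2\lambda\,d\Phi(u)=(u_q+\lambda|S|)^2dq-(\lambda u_p-|S|)^2dp .$$
The integral of $\Omega_\lambda$ along a null or spacelike curve, traversed towards increasing $x$, is nonnegative. We call it the *excess* of the curve. By Stokes' theorem it bounds the excess of any such curve in its domain of dependence.

**Lemma 1.** *Let $\frac12\le\lambda\le2$ and $\int_0^{s_2}(y'+\lambda|S(y)|)^2ds\le B$.*

*(i) As $s$ increases, $\Phi(y)$ rises by at most $B/(4\lambda)$, and $y$ by at most $C(B)$.*

*(ii) Suppose also that $-B\le y\le D-1/B$. Let $s_1$ be the first point with $y\le1$, or $s_2$ if there is none. Then*
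$$\int_0^{s_1}\big[(y'+\lambda)^2+1-S^2\big]ds+\int_{s_1}^{s_2}(y'^2+S^2)\,ds\le C(B).$$
*In particular $y(s)=[y(0)-\lambda s]_++O(\sqrt D)$.*

*Proof.* Part (i) follows from $4\lambda\Phi(y)'\le(y'+\lambda|S|)^2$. On $[0,s_1)$ we have $S\ge c$, so Cauchy–Schwarz gives $y(s')-y(s)\le C-c(s'-s)$ for $s'>s$. Hence $1-S\le e^{-y}+e^{y-D}$ has bounded integral, which controls the first term. For the second, expand the square and use that $y$ is bounded after $s_1$. ∎

The lemma applies to outgoing segments, and with $1/\lambda$ to incoming segments traversed backwards in time. By (i), its upper hypothesis on $y$ holds whenever $y(0)\le D-C$. Its lower hypothesis holds on an outgoing ray of bounded excess, because finite energy forces $u$ to tend to a vacuum along the ray.

### Reflection from a single Morse well

In this part $S=1-e^{-w}$, and we study
$$w_{pq}=-G(w)\tag{3}$$
for $p,q\ge0$, with $H^1_{\rm loc}$ data on the two boundary rays. Suppose $w[0,q]=q+A(q)$ with $A'\in L^2$.

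Since $G\le\frac14$, we have $w\ge q/2-C$ for $p\le1$, so $G(w)$ decays exponentially there. Iterating gives the *strip estimate*: on each strip $p\le P$, the difference $w[p,q]-w[0,q]$ is bounded and its $q$-derivative decays exponentially.

For $z=[p,q]$ let $\mathcal W(z)=[0,p]\times[q,\infty)$. The function
$$\zeta(z):=w(z)-\iint_{\mathcal W(z)}G(w)=q+A(q)-p+J(p)\tag{4}$$
is a free wave. Here $J(0)=0$, and $J'=\lim_{q\to\infty}(w_p+1)$ measures the outgoing radiation.

The set $\zeta=0$ marks the edge of the vacuum region. The next lemma shows that disturbances inside that region can push the edge outwards by only a bounded distance.

**Lemma 2.** *Suppose $w\ge-B$ on the strip $p\le P$, and $|A(0)|+\|A'\|_{L^2}+\|J'\|_{L^2(0,P)}\le B$. Then, with constants depending only on $B$,*
$$\zeta-C\le w\le\zeta+C(1+[-\zeta]_+)^2.\tag{5}$$
*Moreover, if $\zeta[P,Q]=0$, then*
$$Q-P+2A(Q)+c\iint_{[0,P]\times[0,Q],\ \zeta\le-1}e^{\zeta}\,[w-1]_+\le C.\tag{6}$$

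*Proof.* For $z'\in\mathcal W(z)$ put $r=p-p'+q'-q$. Cauchy–Schwarz gives
$$\zeta(z')\ge\zeta(z)+r/2-C_1.\tag{7}$$
If $\zeta(z)>C_1$, then $w>0$ on $\mathcal W(z)$. Indeed, at a rightmost point with $w\le0$, (4) would give $w\ge\zeta>0$. So $w(z)\ge\zeta(z)$ in this case, and otherwise we use $w\ge-B$. This proves the lower bound in (5). The upper bound follows from (4), (7) and $G(w)\le C\min(1,e^{-\zeta})$.

Set $Z=K(\zeta)$, $\psi=K'(\zeta)$, $g=w-Z$ and
$$\sigma=1+\zeta_p\zeta_q=J'-A'+A'J'=J'\zeta_q+A'\zeta_p-A'J'.$$
Since $K''=G(K)$,
$$g_{pq}=G(Z)-G(w)-\sigma G(Z),\qquad \psi_{pq}=(\sigma-1)G'(Z)\psi.\tag{8}$$
By (5), $|g|\le C(1+[-\zeta]_+)^2$.

We first estimate $g$ where $\zeta\ge-1$. Integrating (8) gives
$$g(z)=g[0,q]+\iint_{\mathcal W(z)}\big(G(w)-G(Z)+\sigma G(Z)\big).$$
Here $|g[0,q]|\le Ce^{-q/2}$, and the integrand is bounded by $Ce^{-r/2}(|g|+|\sigma|)$. Gronwall's inequality in $r$, applied to the maximum of $|g|$ on the sections of $\mathcal W(z)$, yields
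$$|g(z)|\le C\Big(e^{-q/2}+\int e^{-|q-s|/2}|A'(s)|\,ds+\int_0^P e^{-|p-s|/2}|J'(s)|\,ds\Big).$$
By (7), $e^{-|\zeta|/2}$ has bounded integral on every null line. Therefore
$$\iint_{\zeta\ge-1}e^{-\zeta}g^2+\iint e^{-|\zeta|/2}\sigma^2\le C.\tag{9}$$

Next, (8) gives
$$\psi g_{pq}-g\psi_{pq}=\psi\mathcal R-\sigma\psi G'(Z)g-\sigma K'K''(\zeta),\tag{10}$$
where $\mathcal R=G(Z)+G'(Z)g-G(Z+g)$. We integrate this identity over $[0,P]\times[0,Q]$. The left side produces corner values of $\psi g$ and edge integrals of $g\,d\psi$. These are bounded, by the bound on $g$ and $K''(\zeta)\le e^{-|\zeta|}$.

On $\zeta\ge-1$, the first two terms on the right have bounded integrals by (9). On $\zeta\le-1$ we have $0<Z<\frac13$. Since $G''\le-\frac12$ below $\log2$ and $G'\le0$ above it,
$$\mathcal R\ge\frac{c\,g^2}{1+|g|}\ge c'[w-1]_+ .$$
In this region $|\sigma G'(Z)g|\le\frac12\mathcal R+C\sigma^2(1+|g|)$, and $\iint\psi\sigma^2(1+|g|)\le C$ by (9).

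For the last term of (10), use the last expression for $\sigma$. Integrate $K'K''\zeta_q$ in $q$ and $K'K''\zeta_p$ in $p$. Along the edges, $K'(\zeta)$ tends exponentially to $0$ or $1$ away from the corners $[0,0]$ and $[P,Q]$. The product $A'J'$ contributes $O(1)$ by Cauchy–Schwarz. Hence
$$\iint\sigma K'K''=\tfrac12\big(J(P)-A(Q)\big)+O(1).$$
Since $J(P)=P-Q-A(Q)$, this proves (6). ∎

We can now show that a wave of unit slope always leaves the well. No smallness is assumed.

**Lemma 3.** *If $w[0,q]-q$ and $w[p,0]-p$ are bounded and have derivatives in $L^2$, then $w-p-q$ is bounded on the quadrant.*

*Proof.* Put $E(z)=\int_q^\infty(w_q-|S|)^2dq'$. Define $\tilde E$ and $\tilde J$ by exchanging $p$ and $q$. The form $\Omega_{-1}$ for $w$ and its mirror image add up to $-4\,d\Phi(w)$. Stokes' theorem therefore gives
$$E(z)+\tilde E(z)+\int_0^pJ'^2+\int_0^q\tilde J'^2=4\Phi(w(z))+\text{const}.\tag{11}$$
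In particular $w$ is bounded below.

Suppose that $J'$ and $\tilde J'$ both belong to $L^2(0,\infty)$. Then Lemma 2 applies uniformly in $P$. By (6), $Q-P\le C$, so $J\ge-C$ and $w\ge q-p-C$. By symmetry $w\ge p-q-C$. Since $w[P,Q]\le C$, we also get $P-Q\le C$. Thus $J$ is bounded and $\zeta=q-p+O(1)$. For large $R$, the integrand in (6) is then at least $c$ on the infinite strip $R\le p-q\le R+1$. This contradicts (6) as $P\to\infty$.

By (11), it follows that $w\to\infty$ as $\min(p,q)\to\infty$. Take $R$ large and a point of $[R,\infty)^2$ where $w\le H$. There $E\le CH$, so $w\ge s/2-\sqrt{CHs}$ at distance $s$ along the outgoing ray. The set $\{w\le H\}$ thus has length at most $CH$ on each outgoing line of this quadrant. Summing over $H$ and increasing $R$, we obtain $\int_R^\infty e^{-w}dq\le\frac14$ for all $p\ge R$.

Equation (3) and the strip estimate now give $w\ge\frac34(p+q)-C$. So $G(w)$ is integrable on the quadrant, and the lemma follows. ∎

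### One half-period

We return to (1) and consider a sequence of even solutions with $v\to0$ and $D\to\infty$. Bounds are meant to hold for all late terms of the sequence, and we pass freely to subsequences.

Take a point on the axis $x=0$ as origin, put $U(q)=u[0,q]$, and let $X$ be the first point with $U=1$. For $\lambda\in\{k,1/k\}$, we call the light cone from this point *$\lambda$-regular* if the following hold with a fixed $C$.

**(a)** $\displaystyle|U(0)-D|+\int_0^X(U'+\lambda)^2+\int_X^\infty(U'^2+S^2)\le C$.

**(b)** $\displaystyle\limsup\Big|\int_q^{q'}(U'^2-\lambda^2)\Big|\le C$ for all sequences $0\le q\le q'$ with $q'-q$ bounded and $X-q\to\infty$.

Condition (a) gives $X=D/\lambda+O(\sqrt D)$. Given (a), condition (b) is equivalent to the same statement for $\int(U'+\lambda)$. It supplies the boundedness required in Lemma 3.

**Lemma 4.** *Suppose the cone from the origin is $\lambda$-regular. Along a subsequence there is $X'=X+O(1)$ such that the cone from $[X',X']$ is $1/\lambda$-regular. For $0\le p\le X'$,*
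$$u=O(\sqrt D)+\begin{cases}|D-\lambda(p+q)|,&0\le q\le X',\\ [\lambda p-(q-X')/\lambda]_+,&q\ge X'.\end{cases}\tag{12}$$
*In the second region, $u$ is bounded for $q\ge X'+\lambda^2p+C\sqrt D$. The energy lying to the right of a point varies by $O(1)$ among the points of that region where $u$ is bounded.*

*Proof.* **Step 1: descent.** On $[0,X]^2$ let $\theta=U(p)+U(q)-U(0)$ be the free wave with the same data. By (a), its increments satisfy
$$|\Delta\theta+\lambda(\Delta p+\Delta q)|\le C\big(|\Delta p|^{1/2}+|\Delta q|^{1/2}\big).\tag{13}$$
Near the origin, $D-u$ converges locally uniformly to a solution $w$ of (3). By (a), (b) and Lemma 3, $C_1:=\iint|G(w)|$ is finite.

Consider a point whose past $[0,p]\times[0,q]$ lies in $\{\theta\ge L\}$. As long as $|u-\theta|\le C_1+1$ there, we have $|F(u)|\le C(e^{-t/2}+e^{-\theta})$. Consequently
$$\iint|F(u)|\le C_1+Ce^{-L}+o(1).$$
For large $L$, continuity therefore gives $|u-\theta|\le C_1+1$. By (13), after increasing $L$ this holds wherever $\theta\ge L$. We decrease $X$ by a bounded amount so that $U\ge L$ on $[0,X]$.

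**Step 2: comparison with a homogeneous bounce.** To postpone the effect of the upper well, let $\tilde u$ have the same data as $u$, but force $F(\min(\tilde u,3D/4))$ for $t\ge X/2$. This force is bounded below. With Step 1, the integral equation therefore bounds $\tilde u$, first below and then above, on each layer $|\theta|\le R$. Wherever $\tilde u$ is bounded below,
$$\tilde u_{pq}=-G(\tilde u)+f,\qquad |f|\le Ce^{-t/10}.$$
Our aim is to prove, for some $B$, that
$$\tilde u\ge|\theta|/2-B.\tag{$H_B$}$$
We first draw consequences from assuming $(H_B)$ in the past of a point $z$.

Put $\epsilon=1/24$ and
$$\delta(s)=e^{-\epsilon s}+\int_0^Xe^{-\epsilon|s-s'|}\,|U'(s')+\lambda|\,ds' .$$
This function is bounded in $L^2$ and varies by a bounded factor on unit intervals. A *bounce point* is a point $z_b=[p_b,q_b]$ with $\theta=0$. To it we attach its time $t_b$ and the number $m=\delta(p_b)+\delta(q_b)$.

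Let $c_b=O(1)$ be the integral of $f$ over the past of $z_b$. Let $h(t)$ solve $h''=-G(h)$ and be asymptotic to $c_b-\lambda(t-t_b)$ as $t\to-\infty$. Energy conservation gives $h=\lambda|t-t_b|+O(1)$ and $\int h''dt=2\lambda$. Subtracting the integral equations, we get
$$\tilde u-h=\Sigma-\int_0^p\!\!\int_0^q\big(G(\tilde u)-G(h)\big),\qquad |\Sigma|\le Cm\,e^{\epsilon(|p-p_b|+|q-q_b|)}.$$
Indeed, $\Sigma$ consists of $\theta+\lambda(t-t_b)$, of $\iint f-c_b$, and of the integral of $G(h)$ over the part of the backward cone outside the quadrant. The last two are controlled by the term $e^{-\epsilon s}$ in $\delta$.

Let $z'$ lie in the past of $z$ and be causally related to $z_b$, with $|t'-t_b|=s$. Suppose first that $me^{2\epsilon s}\le1$. On the section $t=t_b+\tau$ of the past of $z'$, we have $|p-p_b|+|q-q_b|\le2s+|\tau|$. Hence $|\theta+\lambda\tau|\le1+C\sqrt{|\tau|}$ there. The maximum $M(\tau)$ of $|\tilde u-h|$ on this section thus satisfies
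$$M(\tau)\le Cme^{\epsilon(2s+|\tau|)}+C_B\int_{\tau'<\tau}(\tau-\tau')e^{-|\tau'|/4}M(\tau')\,d\tau'.$$
Gronwall's inequality for $e^{-\epsilon|\tau|}M$ gives
$$|\tilde u-h|(z')\le C_B\,me^{3\epsilon s}.\tag{14}$$
It follows that $|G(\tilde u)-G(h)|(z')\le C_Bme^{-s/8}$. This last bound also holds when $me^{2\epsilon s}>1$, because both forces are $O(e^{-s/4})$.

Now let $\theta(z)\le0$, and let $[p_b(q),q]$ be the first bounce point on the incoming line through $z$. Integration along that line gives
$$|\tilde u_q(z)-U'(q)-2\lambda|\le C_B\big(\delta(q)+\delta(p_b(q))+e^{-|\theta(z)|/16}\big).\tag{15}$$
By (13), the values of $q$ for which $p_b(q)$ lies in a given unit interval form a set of bounded diameter. So the right side of (15), and with it $\tilde u_q-\lambda$, is bounded in $L^2$ on the part $\theta\le0$ of each outgoing line. Integrating from the last bounce point on that line, we obtain
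$$\tilde u(z)=|\theta(z)|+O_B\big(1+|\theta(z)|^{1/2}\big).\tag{16}$$

**Step 3: proof of $(H_B)$.** By (16), $(H_B)$ cannot first fail at a point with $\theta\le-R(B)$, for a suitable $R(B)$.

Choose $B_0$ so that $(H_{B_0-1})$ holds on $\theta\ge0$, and so that $h\ge|\theta|/2-B_0+2$ in the future of each bounce point. Call a bounce point *bad* if $m>m_0$. For small fixed $m_0$, (14) and continuity show that $(H_{B_0})$ holds at every point with no bad point in its past.

Since $\delta$ is bounded in $L^2$, the bad points lie in boundedly many sets of bounded diameter. Along a subsequence they form finitely many bounded clusters whose mutual distances diverge. For a given cluster let
$$z_c=[p_c,q_c]=[\inf p-1,\ \inf q-1].$$
This point lies in the square if $L$ is large. By Arzelà–Ascoli, $\tilde u(z_c+\cdot)$ converges locally to a solution $w$ of (3).

On any bounded part of the two rays issuing from $z_c$, the points eventually have no bad point in their past. By (15) and its mirror image, the derivatives of $w$ along these rays differ from $1$ by $L^2$ functions. In the past of these points $\tilde u=u$, and $|1-S^2|$ has bounded integral on null lines. Closedness of $\omega_+$ then gives
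$$\int_q^{q'}\big(\tilde u_q[p_c,\cdot]^2-U'^2\big)=O(1),$$
with a constant independent of the interval. The same holds on the other ray.

If $X-p_c$ and $X-q_c$ both diverge, (b) now shows that $w$ satisfies the hypotheses of Lemma 3. If one of them stays bounded, $w$ lives on a half-strip and the strip estimate applies. In both cases $w\ge\frac34(p+q)-C$. Hence there is $B_1\ge B_0+1$ such that $(H_{B_1-1})$ eventually holds on each bounded part of the future of each $z_c$.

An earliest point of equality in $(H_{B_1})$ would have $|\theta|\le R(B_1)$ and a bad point in its past. It would therefore lie in the future of some $z_c$, at bounded distance, which is impossible. So $(H_{B_1})$ holds on the whole square. By (16), $\tilde u=|\theta|+O(\sqrt D)$, and in particular $\tilde u=u$ for $t\le3X/2$.

**Step 4: ascent.** Let $X'$ be the first $s\in[3X/4,X]$ with $\tilde u[s,s]=D-L'$, or $X$ if there is none. On the part $t\ge3X/2$ of $[0,X']^2$, (15) and its mirror image give
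$$\tilde u\le D-L'-(2X'-t)/2+C.$$
For large fixed $L'$, a continuity argument as in Step 1 yields
$$|u-\tilde u|\le1,\qquad |u_p-\tilde u_p|\le Ce^{-(X'-p)/2}+e^{-D/5}.$$
This proves the first case of (12).

Put $b(p)=u_p[p,X']$. The function $|1-S^2|$ has bounded integral on each null line of $[0,X']^2$. Closedness of $\omega_-$ therefore gives
$$\int_p^{p'}(b^2-U'^2)=O(1)\qquad(0\le p\le p'\le X').\tag{17}$$
After the last zero of $\theta[\cdot,X']$, the function $b-\lambda$ is bounded in $L^2$. Integrate the identity
$$2\lambda(b+U')=(b^2-U'^2)-(b-\lambda)^2+(U'+\lambda)^2$$
from that zero to $X'$. The result is $u[X',X']=D-2U(X')+O(1)$. Whether $X'<X$ or $X'=X$, it follows that $U(X')$, $X-X'$ and $u[X',X']-D$ are bounded. The last zero is then bounded too, so $b-\lambda$ is bounded in $L^2(0,X')$.

**Step 5: the outer region.** Let $\mathcal O=\{0\le p\le X',\ q\ge X'\}$. Its past boundary has bounded $\Omega_{1/\lambda}$-excess, hence so does every null segment in it. By Lemma 1(i), $-C\le u\le D+C$ there.

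For large fixed $R$, Lemma 1(ii) applies to the outgoing rays with $p\le X'-R$. Across the remaining strip, $u$ changes by $O(1)$. So the lemma applies to every null segment of $\mathcal O$, once a bounded piece near $[X',X']$ is discarded. This gives the second case of (12), the stated boundedness of $u$, and condition (a) for $U_1(q)=u[X',q]$ with slope $1/\lambda$.

Define $\mathcal A$ and $\mathcal B$ by $d\mathcal A=-\omega_+$ and $d\mathcal B=\omega_-$, both vanishing at $[0,X']$. They increase with $p$ and decrease with $q$, so by (a) they are bounded below on $\mathcal O$. Also
$$\mathcal A+\lambda^{-2}\mathcal B=2\Phi(u)/\lambda+O(1).$$
Both are therefore bounded wherever $u$ is. The energy to the right of a point is $\frac12(\mathcal A+\mathcal B)$ plus a constant, which proves the energy statement.

It remains to prove (b). Fix a large level $L''$. When $U_1(q)>L''$, let $p(q)$ be the last $p$ with $u[p,q]=L''$. Applying Lemma 1 to the two null segments through $[p(q),q]$ gives
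$$\mathcal A[X',q]=X'-p(q)+O(1),\qquad \mathcal B[p(q),X']=q-X'+O(1).$$
Taking differences and using (17), we find
$$\int_q^{q'}(U_1'^2-\lambda^{-2})=-\lambda^{-2}\int_{p(q)}^{p(q')}(U'^2-\lambda^2)+O(1).$$
For the sequences allowed in (b), $p(q')-p(q)$ is bounded. Moreover $U_1(q)\to\infty$, so $X'-p(q)\to\infty$. Thus (b) passes to the new cone. ∎

### The approach

**Lemma 5.** *To each compact set $I$ of small positive speeds one can assign a threshold $R(I)$ with the following property. Take any sequence of collisions with $v_n\in I_n$, $\max I_n\to0$ and $D_n,\ell_n\ge R(I_n)$. Then $t_0$ exists and the cone from $(t_0,0)$ is $k$-regular. Curves outside this cone with $t\ge t_0$ and $x\ge0$ have bounded $\Omega_k$-excess.*

*Proof.* **Step 1: large separation.** In this step only, constants may depend on $I$. Norms are taken on $x>0$. Put $a=-vt/2$, $\chi=\min(x/a,1)$, $\bar u=D-K_D(\gamma(x+vt))$ and $d=\|u-\bar u\|_{L^2}$. Define
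$$H=\int_0^a\mathcal E\,dx+\|u_t-vu_x\|_{L^2}^2+\big\|u_x+\gamma|S|\big\|_{L^2}^2,$$
$$\Lambda=\gamma\int_0^\infty(\mathcal E-v\chi u_tu_x)\,dx-\Phi(D).$$
Conservation of energy and momentum gives $\Lambda'\le CH/a$. Since $\bar u_t=v\bar u_x$, integration by parts gives $d'\le\sqrt H$.

Some $x_*\in[a,3a/2]$ satisfies $|u(x_*)-D|^2\le C(d^2+e^{-2a/3})/a$. We complete the squares in $\Lambda$ to the right of $x_*$, and use $\mathcal E-v\chi u_tu_x\ge(1-v)\mathcal E$ to the left. While $d\le1$, this gives
$$cH\le\Lambda+C(d^2+e^{-2a/3})/a.$$
Initially $d$, $\Lambda$ and $H$ are at most $Ce^{-a}$. As long as $H\le e^{-a/2}$, these inequalities give $d\le Ce^{-a/4}$ and $H\le Ce^{-a/2}/a$. So the bound persists while $a$ is large.

Thus, for large $\ell_1\le\ell$ and all $t\le t_*:=-\ell_1/v$,
$$\|u-\bar u\|_{H^1}+\|u_t-\bar u_t\|_{L^2}\le\eta:=C_Ie^{-\ell_1/8}.$$
Fix $\ell_1$ so that $\eta^2(\ell_1/v+v^{-2})\le1$ on $I$.

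**Step 2: the pair collides.** Put $\Pi(t)=\frac12\int_{t_*}^t(u_t^2-S^2)|_{x=0}\,dt'$. This is the integral of both $\omega_+$ and $\omega_-$ along the axis. By Stokes' theorem, a curve in $\{t'\ge t_*\}$ that starts at $(t,0)$ has $\Omega_k$-excess at most
$$C\eta^2+(k^2-1)\Pi(t)+2k\big(\Phi(D)-\Phi(u(t,0))\big).\tag{18}$$

Let $w$ be the even solution of (3) whose data at $t_*$ on $x>0$ are those of $K(\gamma(x+vt))+\bar u-u$. As $D\to\infty$, the difference $D-u-w$ and its first derivatives tend to zero locally uniformly, and uniformly in $v\in I$ and $\ell\ge\ell_1$. We may therefore work with $w$. It obeys (18) with last term $2k\Phi(w(t,0))$.

Suppose that $t\le v^{-2}$, and that $w(\cdot,0)\le2$ and $(k^2-1)\Pi\le1$ on $[t_*,t]$. Outside the cone from $(t,0)$, the excesses are then bounded and $w\ge-C$, with absolute constants.

Take $(t_*,\ell_1)$ as origin and use the boosted coordinates $p/k$ and $kq$. The outgoing ray from $(t,0)$ lies on a line $p=P$, with $P$ large. Lemma 2 applies with an absolute $B$: we use evenness for $x<0$, and the excess of distant incoming segments to bound $J'$.

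The ray $p=0$ has excess $O(\eta^2)$, so $|A(q)|\le C+C\eta\sqrt q$. Choose $Q$ with $\zeta[P,Q]=0$. Then $Q\le C(\ell_1/v+v^{-2})$, so $A(Q)$ is bounded and (6) gives $Q-P\le C$.

The point $(t,0)$ has coordinates $[P,P+\gamma vt]$. If it lies in the strip, then $\zeta\le C$ there by (5). In either case $P+\gamma vt\le Q+C$, and so $t\le C/v$.

To bound $\Pi(t)$, integrate $\omega_+$ along the path
$$(t_*,0)\to[0,0]\to[0,Q]\to[P,Q]\to(t,0).$$
The first three pieces give $O(1)$, $kQ+O(1)$ and $-kP+O(1)$. The last is nonpositive, unless $[P,Q]$ lies to the left of the axis. In that case the piece has bounded length, and it contributes $O(1)$ by evenness. Hence $\Pi(t)\le C$.

For small $v$, these bounds strictly improve the assumptions on $t$ and $\Pi$. So $w(t,0)$ reaches $2$ by time $C/v$. For large $D$ it follows that $t_0\le C/v$ exists, and that the first two terms of (18) are at most $Cv$ up to $t_0$. We also take $R(I)$ so large that $t_0-t_*=o(D)$ along the sequence.

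**Step 3: regularity.** For fixed $\kappa\in(0,1]$, let $T_\kappa$ be the first time at which $u(t,0)=D-\kappa$. Thus $T_1=t_0$. Put $\Delta=\Phi(D)-\Phi(D-\kappa)$, which is of order $\kappa^2$.

The cone from $T_\kappa$ has excess at most $2k\Delta+o(1)$. Along it, $\Phi(u)$ therefore rises by at most $\Delta/2+o(1)$. Lemma 1(ii) applies and gives (a), with a constant depending on $\kappa$.

Consider two cones with tips in $[t_*,t_0]$, and an interval $\mathcal J$ of values of $q$. Suppose that $1\le u\le D-1$ on the incoming segments joining the cones over $\mathcal J$. By Lemma 1 and closedness of $\omega_+$, the two values of $\int_{\mathcal J}u_q^2$ differ by at most an absolute constant. If the earlier cone has excess $E$, it follows that on the later cone
$$\Big|\int_{\mathcal J}(u_q^2-k^2)\Big|\le C+C\sqrt{E\,|\mathcal J|}.\tag{19}$$

Apply this first to the cones from $t_*$ and $T_\kappa$, with $\mathcal J$ at bounded distance from the later tip. The condition $u\le D-1$ holds once a bounded initial piece is discarded. The condition $u\ge1$ holds because the segments have length $o(D)$. Here $E\to0$, so every local limit of $D-u$ at $(T_\kappa,0)$ satisfies the hypotheses of Lemma 3. Such a limit is unbounded on the axis. Hence $t_0-T_\kappa$ is bounded.

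Now apply (19) to the cones from $T_\kappa$ and $t_0$, with $\mathcal J$ as in (b). The segments have bounded length and $u\to\infty$ on them. Letting first $n\to\infty$ and then $\kappa\to0$ gives (b). ∎

### Proof of the theorem

Suppose the theorem fails for some $N$. Then for each $n$, the choice $v_N=1/n$, $C_N=n$ fails on some compact set $I_n$, for arbitrarily large $D$ and $\ell$. Choose counterexamples beyond the thresholds of Lemma 5.

The cone from $(t_0,0)$ is $k$-regular. Outside it, for $t\ge t_0$, Lemma 1 on incoming segments gives
$$u=[D-kq+p/k]_++O(\sqrt D)$$
in coordinates centred at the tip. Now apply Lemma 4 a total of $2N+1$ times, with $\lambda$ alternating between $k$ and $1/k$. The expressions in (12) are those of (2) written in null coordinates, with time shifts of size $O(\sqrt D)$. Since $Y$ is uniformly Lipschitz, the first estimate of the theorem holds with a fixed constant.

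On and outside the first cone, the energy to the right of any point where $u$ is bounded is $O(1)$. This follows by expanding the squares in the excess of the horizontal half-line. Lemma 4 carries the bound from each outer region to the next. At $x=kD+C\sqrt D$ the field is bounded, so the second estimate also holds with a fixed constant.

Both estimates hold along a subsequence, which contradicts the choice of the counterexamples. ∎

## 4. Conclusion

The simulations of [7] associate a flat barrier with additional vibrational modes, missing two-bounce windows and breathing bound states. We have counted the modes for all $\mu$, up to a bounded error. At large $\mu$ and small speed, we have proved that the collision produces the explicit bound state (2), and that the windows of every fixed order disappear.

The proof does not use the vibrational modes, and the capture is not caused by a loss of energy. At fixed $v$ the kinetic energy is of order $v^2D$, whereas only $O(1)$ escapes in $N$ periods. The pair therefore keeps enough energy to separate. It fails to do so because the returning wave is reflected by the Morse well and cannot reopen a region of vacuum.

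The constants $v_N$ and the thresholds for $\mu$ come from compactness and are not explicit, so the theorem makes no claim about a particular value such as $\mu=5$. It does not assert permanent capture, and it does not prove the emission of the small oscillons seen in [7]. It does show that whatever leaves the collision region during the first $N$ periods carries a vanishing fraction of the energy. Whether $v_N$ can be chosen independently of $N$ remains open.
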